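\documentclass{article}
\usepackage[a4paper,total={6.6in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,lmodern}
\newcommand\E{\mathbb{E}}
\newcommand\Pp{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\X{\mathcal{X}}
\newcommand\K{\mathcal{K}}
\newcommand\Lc{\mathcal{L}}
\newcommand\e{\mathrm{e}}
\newcommand\ind{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Large deviations of diffusions beyond the Witten--Lyapunov threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time averages of observables that grow too fast for the Donsker--Varadhan theory, for elliptic and kinetic diffusions with additive noise in any dimension. We first show that the Freidlin--Wentzell bounds hold at fixed noise, with the sharp constant and uniformly over all sets of paths, up to an error linear in time. We deduce that, from the central limit scale to the large deviations scale, a fluctuation is governed by the competition between a Gaussian cost and a minimal deterministic action. No scaling property or reversibility is required. Finally, we compute this action for underdamped Langevin dynamics in anharmonic potentials. The outcome is a large deviations principle at sublinear speed with an explicit rate function, which involves a maximum over all invariant measures of the high energy Hamiltonian flow and requires no information on its ergodic properties.
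\end{abstract}

\section{Introduction}

Under a confinement condition, the time average of a bounded observable along a diffusion misses its limit with a probability exponentially small in time, and the exponent is given by the theory of Donsker and Varadhan~\cite{DV}. Most observables of physical interest are however unbounded. After works of Wu~\cite{Wu} and of Kontoyiannis and Meyn~\cite{KM}, Ferr\'e and Stoltz~\cite{FS} gave a simple criterion for the theory to apply to them. If $\Lc$ is the generator and $W$ is a Lyapunov function such that $-\Lc W/W$ tends to infinity, then the usual large deviations principle (LDP) holds for observables negligible with respect to this Witten--Lyapunov potential. They leave open the behaviour of observables that grow faster. This case is not marginal: for Langevin dynamics it contains the square of the energy, from which the heat capacity is computed.

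For powers of the Ornstein--Uhlenbeck process, Nickelsen and Touchette~\cite{NT} argued that the fluctuation is then produced by a single large excursion, an instanton, whose cost is sublinear in time; see also~\cite{Meerson}. Smith~\cite{Smith} predicted a first order transition between this regime and the Gaussian one, as for sums of independent Weibull variables~\cite{Nagaev,BKLP}, and asked whether it is universal. The closest rigorous results are one-dimensional. Bazhba, Blanchet, Laeven and Zwart~\cite{BBLZ} treat the drift $-\mathrm{sgn}(x)|x|^\kappa$, $0<\kappa\leq1$, with the observable $|x|^p$, $p>2\kappa$, and Ferr\'e~\cite{Ferre} gives another proof for the Ornstein--Uhlenbeck process.

These proofs rescale a large excursion into a small noise problem with a fixed drift. Such a reduction is not available for a general drift, and it fails for underdamped Langevin dynamics even when the potential is exactly homogeneous of degree $m>2$. At energy $E$, the rescaled noise does have variance $1/E$, but the Hamiltonian vector field is multiplied by $E^{1/2-1/m}$, see~\cite{RBT}. An excursion thus contains a diverging number of oscillations of a flow which may be integrable, chaotic or mixed. Large deviations for perturbed fast Hamiltonian flows have been obtained for one degree of freedom~\cite{Yan}, while classical averaging in higher dimension relies on structural assumptions on the flow~\cite{FW}.

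\paragraph{Main results.}
Our first result removes the need for a small parameter. Let $S_T$ be the Freidlin--Wentzell action. If the local instability rate of the drift is negligible with respect to the Witten--Lyapunov potential, then for every set $\Gamma$ of paths
\[
-\log\Pp(X\in\Gamma)=(1\pm\eps)\inf S_T+\mathrm{O}(T),
\]
where the infimum runs over a slightly enlarged or reduced version of $\Gamma$ and the error does not depend on $\Gamma$ (Theorem~\ref{th:FW}). The statement can fail when the two rates are comparable.

We then consider $A_t=\int_0^tf(X_s)\,ds$ for a centered observable $f$ with asymptotic variance $v$. Let $J(y)$ be the least cost of a deterministic path along which $f$ has integral at least $y$. When $J$ grows at most like a power less than one, Theorem~\ref{th:main} gives upper and lower bounds which, under a continuity condition on $J$, read
\[
-\log\Pp(A_t\geq a_t)\sim\inf_{0\leq y\leq a_t}\Big\{\frac{(a_t-y)^2}{2vt}+J(y)\Big\},\qquad \sqrt t\ll a_t=\mathrm{O}(t).
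\]
This establishes the pictures of~\cite{NT,Smith} for multidimensional, irreversible and degenerate dynamics.

Finally, we evaluate $J$ for underdamped Langevin dynamics with friction $\gamma$, a potential of degree $m>2$ and an observable growing like the power $\alpha>1$ of the energy. Then $A_t/t$ satisfies a LDP at speed $t^{1/\alpha}$, whose rate function for $y>0$ is
\[
I(y)=c_\alpha\Big(\frac{2m\gamma}{m+2}\,\frac{y}{M_+}\Big)^{1/\alpha}
\]
(Theorem~\ref{th:langevin}, which includes a condition on the lower order terms). The constant $c_\alpha$ is explicit, and $M_+$ is the largest average of the leading part of $f$ over the invariant measures of the limiting Hamiltonian flow. In general $M_+$ is not the microcanonical average.

\paragraph{Organization of the work.}
Section~\ref{sec:FW} presents the bounds on path space, and Section~\ref{sec:main} their consequences for time averages. Section~\ref{sec:appli} deals with overdamped and underdamped Langevin dynamics, and Section~\ref{sec:concl} with remaining questions. The proofs are gathered in Section~\ref{sec:proofs}, and the classical results they use are stated in Appendix~\ref{sec:tools}.

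\section{Freidlin--Wentzell bounds at fixed noise}\label{sec:FW}

\subsection{Setting}

Let $n,d\geq1$. We consider the process $X_t=(X^1_t,\dots,X^n_t)$ in $\X=(\R^d)^n$ solving
\begin{equation}\label{eq:SDE}
dX^j_t=X^{j+1}_t\,dt\quad(j<n),\qquad dX^n_t=F(X_t)\,dt+\sigma\,dB_t,
\end{equation}
where $F:\X\to\R^d$ is smooth, $\sigma$ is an invertible matrix and $B$ is a Brownian motion in $\R^d$. Elliptic diffusions correspond to $n=1$ and kinetic ones to $n=2$. We abbreviate~\eqref{eq:SDE} as $dX_t=b(X_t)\,dt+\Sigma\,dB_t$, and denote by $\Lc$ the generator and by $P_t$ the semigroup.

A \emph{path} is an absolutely continuous function $\phi:[0,T]\to\X$ such that $\dot\phi=b(\phi)+\Sigma u$ for some control $u\in L^2$. Its \emph{action} is
\[
S_T(\phi)=\frac12\int_0^T|u_s|^2\,ds,
\]
and its \emph{cost} is $T+S_T(\phi)$. Any two points are joined by a path of duration one, obtained by Hermite interpolation of the first component. We call it a \emph{connection}. Connections between points of a given compact set are uniformly bounded, and so are their actions.

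For a subset $A$ of $\X$, or of $C([0,T],\X)$ with the uniform norm, $A^r$ is the union of the closed balls of radius $r$ centered in $A$, and $A^{-r}$ is the set of centers of such balls contained in $A$. For a continuous function $f$ we set
\[
f_r(x)=\max_{|x'-x|\leq r}f(x'),\qquad f_{-r}(x)=\min_{|x'-x|\leq r}f(x').
\]
The symbol $\sim$ means that a ratio tends to one.

\subsection{Statement of the main results}

\begin{assumption}[Witten--Lyapunov condition]\label{as:lyap}
There are functions $\Phi\in C^2(\X)$ and $\Psi\in C^1(\X)$ with values in $[1,+\infty)$, and constants $c,C_0>0$, such that $\Psi(x)\to+\infty$ and $\Phi(x)\geq|x|^c$ at infinity, and
\[
b\cdot\nabla\Phi+\tfrac12|\Sigma^T\nabla\Phi|^2+\tfrac12\big|\Sigma\Sigma^T:\nabla^2\Phi\big|\leq C_0-\Psi .
\]
\end{assumption}

Up to the absolute value, the inequality says that $-\Lc W/W\geq\Psi-C_0$ for $W=\e^\Phi$, as in~\cite{FS}. The process is then non-explosive and exponentially ergodic (Appendix~\ref{sec:tools}). We denote its invariant probability measure by $\mu$.

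\begin{assumption}[Moderate instability]\label{as:inst}
It holds $|\nabla\Psi|\leq C\Psi$ for some $C>0$ and, at infinity,
\[
b\cdot\nabla\Psi=\mathrm{o}(\Psi^2),\qquad |\nabla_{x^j}F|=\mathrm{o}\big(\Psi^{n+1-j}\big),\quad 1\leq j\leq n.
\]
\end{assumption}

The quantity $\max_j|\nabla_{x^j}F|^{1/(n+1-j)}$ measures how fast neighbouring trajectories can separate, while $\Psi$ measures the action needed per unit time to remain far from the origin. We require the first to be negligible with respect to the second.

\begin{theorem}\label{th:FW}
Suppose that Assumptions~\ref{as:lyap} and~\ref{as:inst} hold, and let $\eps,r\in(0,1)$. There is $C>0$ with the following properties, for all $x\in\X$.
\begin{itemize}
\item[(i)] There is a random path $\phi^X$ on $[0,+\infty)$, started from $x$, such that $\sup_t|\phi^X_t-X_t|\leq r$ and
\[
\forall\,T\geq1,\qquad\E_x\Big[\e^{(1-\eps)S_T(\phi^X)}\Big]\leq\e^{CT+\eps\Phi(x)}.
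\]
\item[(ii)] For any $T\geq1$ and any path $\phi$ on $[0,T]$ started from $x$,
\[
\Pp_x\Big(\sup_{t\leq T}|X_t-\phi_t|\leq r\Big)\geq\e^{-(1+\eps)S_T(\phi)-CT-\eps\Phi(x)}.
\]
\end{itemize}
In particular, for any $T\geq1$ and any Borel set $\Gamma\subset C([0,T],\X)$, with infima over paths started from $x$,
\[
(1-\eps)\inf_{\Gamma^r}S_T-CT-\eps\Phi(x)\leq-\log\Pp_x(X\in\Gamma)\leq(1+\eps)\inf_{\Gamma^{-r}}S_T+CT+\eps\Phi(x).
\]
\end{theorem}

Interpolation of the noise is classical in small noise problems~\cite{FW}, and time grids adapted to a reference path are used for tube estimates in~\cite{BCP,Pigato}. The point here is the constant $1\pm\eps$ together with the uniformity in $\Gamma$. It is obtained from a grid which resolves the instability of the drift, and yet has far fewer steps than the action.

\begin{remark}[Sharpness]\label{rem:sharp}
The condition $|\nabla F|=\mathrm{o}(\Psi)$ cannot be replaced by $|\nabla F|=\mathrm{O}(\Psi)$. Take $n=1$, $d=2$, $\sigma=\mathrm{Id}$ and $F(x)=-x+8x_1x_2(-x_2,x_1)$. All the other conditions hold with $\Phi=\Psi=1+|x|^2/2$. The constant path $(R,0)$ has action $R^2T/2$. Within distance one of this point, $F_2(x)=(8x_1^2-1)x_2$ with $8x_1^2-1\geq\omega:=8(R-1)^2-1$. For large $R$ the function $\chi=(1+y^2)^{-1/4}$, $y=\sqrt\omega\,x_2$, satisfies there
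\[
\frac{\Lc\chi}{\chi}\leq-\omega\,\frac{4y^4+y^2+2}{8(1+y^2)^2}\leq-\frac\omega8 .
\]
The probability of the tube is therefore at most $(1+\omega)^{1/4}\e^{-\omega T/8}$. Since $\omega/8\sim R^2$, this contradicts (ii) when $R$, and then $T$, are large.
\end{remark}

A first consequence concerns the tails of $\mu$, which is usually not explicit out of equilibrium. It is an irreversible counterpart of the Agmon-type asymptotics for ground states in~\cite{CS}. Let $\mathcal V(x)$ be the infimum of the costs of paths from $0$ to $x$.

\begin{corollary}\label{cor:mu}
Under Assumptions~\ref{as:lyap} and~\ref{as:inst}, for $\eps,r\in(0,1)$ there is $C>0$ such that, for any Borel set $A\subset\X$,
\[
(1-\eps)\inf_{A^r}\mathcal V-C\leq-\log\mu(A)\leq(1+\eps)\inf_{A^{-r}}\mathcal V+C.
\]
\end{corollary}

\section{Time averages beyond the threshold}\label{sec:main}

Let $f$ be continuous, with at most polynomial growth and $\mu(f)=0$. We set
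\[
A_t=\int_0^tf(X_s)\,ds,\qquad v=2\int_0^{+\infty}\mu(fP_sf)\,ds .
\]
For a continuous function $g$ and $y,a\geq0$, define
\begin{align*}
J_g(y)&=\inf\Big\{T+S_T(\phi)\ \Big|\ T\geq0,\ \phi_0=0,\ \int_0^Tg(\phi_s)\,ds\geq y\Big\},\\
R_g(t,a)&=\inf_{0\leq y\leq a}\Big\{\frac{(a-y)^2}{2vt}+J_g(y)\Big\}.
\end{align*}
The term $T$ in $J_g$ prevents a path from collecting area for free at an equilibrium of the drift. If $g\leq C\Psi$, then $J_g$ grows at least linearly by~\eqref{eq:det} below. Condition~\eqref{eq:anom} in the next result thus concerns observables outside the scope of~\cite{FS}.

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:lyap} and~\ref{as:inst} hold and that, for some $r,\beta\in(0,1)$,
\begin{equation}\label{eq:anom}
J_{f_{-r}}(y)=\mathrm{O}(y^\beta)\quad\text{as }y\to+\infty.
\end{equation}
Fix $x\in\X$, assume $v>0$, and let $a_t/\sqrt t\to+\infty$ with $a_t=\mathrm{O}(t)$.
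\begin{itemize}
\item[(i)] For any $\eps\in(0,1)$ and $t$ large enough,
\[
(1-\eps)R_{f_r}\big(t,(1-\eps)a_t\big)\leq-\log\Pp_x(A_t\geq a_t)\leq(1+\eps)R_{f_{-r}}\big(t,(1+\eps)a_t\big).
\]
\item[(ii)] If moreover
\begin{equation}\label{eq:reg}
\lim_{r\to0}\ \limsup_{y\to+\infty}\frac{J_{f_{-r}}((1+r)y)}{J_{f_r}(y)}=1,
\end{equation}
then $-\log\Pp_x(A_t\geq a_t)\sim R_f(t,a_t)$.
\item[(iii)] If $a_t/t$ has a positive limit, then (i) and (ii) hold with $J_g(a)$ in place of $R_g(t,a)$, even when $v=0$.
\end{itemize}
\end{theorem}

Note that~\eqref{eq:anom} persists when $r$ decreases. The functions $f_{\pm r}$ play the part of the closure and the interior in a LDP, and~\eqref{eq:reg} is the corresponding continuity condition. It holds in both applications below.

\section{Applications}\label{sec:appli}

\subsection{Overdamped Langevin dynamics}

Consider $dX_t=(-\nabla V+G)(X_t)\,dt+\sqrt2\,dB_t$ in $\R^d$. The theory of~\cite{FS} covers observables negligible with respect to $|\nabla V|^2$. The next result covers observables exceeding $|\nabla V|^2$ by an arbitrarily small power of $V$.

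\begin{proposition}\label{prop:over}
Let $V\geq1$ and $G$ be smooth. Assume that $V$ grows at least linearly, that $|\nabla V|\to+\infty$, and that
\[
|\nabla^2V|+|G|+|\nabla G|\leq C(1+|\nabla V|),\qquad G\cdot\nabla V=\mathrm{o}(|\nabla V|^2).
\]
Let $f\in C^1(\R^d)$ have polynomial growth, with $\mu(f)=0$, $|\nabla f|\leq C(1+|f|)$ and $f\geq c|\nabla V|^2V^{\delta}$ at infinity for some $c,\delta>0$. Then Assumptions~\ref{as:lyap} and~\ref{as:inst} hold, as well as~\eqref{eq:anom} and~\eqref{eq:reg}. All the conclusions of Theorem~\ref{th:main} therefore apply.
\end{proposition}

Assumptions~\ref{as:lyap} and~\ref{as:inst} also allow drifts dominated by a conservative term. They hold, with $\Phi$ and $\Psi$ of the form $1+c|x|^2$, for any polynomial field $F$ of degree two such that $x\cdot F(x)\leq C-c|x|^2$. This includes the Lorenz~96 model and Galerkin truncations of the Navier--Stokes equations, with noise on all modes.

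\subsection{Underdamped Langevin dynamics}

\subsubsection{Description of the dynamics}

For $\gamma>0$ and a smooth potential $V\geq1$ on $\R^d$, consider
\begin{equation}\label{eq:langevin}
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dB_t .
\end{equation}
The measure $\mu$ has density proportional to $\e^{-H}$, where $H=V(q)+|p|^2/2$.

\begin{proposition}\label{prop:under}
If $q\cdot\nabla V\geq c(V+|q|^2)-C$, $|\nabla V|\leq CV$ and $|\nabla^2V|=\mathrm{o}(V^2)$, then~\eqref{eq:langevin} satisfies Assumptions~\ref{as:lyap} and~\ref{as:inst}, with $\Phi$ and $\Psi$ bounded above and below by positive multiples of $H$.
\end{proposition}

Theorems~\ref{th:FW} and~\ref{th:main} thus apply without any homogeneity. To obtain a closed formula, we assume that the potential has a homogeneous leading part, which implies the conditions of Proposition~\ref{prop:under}.

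\begin{assumption}\label{as:hom}
There is a function $U$, smooth and positive on $\R^d\setminus\{0\}$ and positively homogeneous of degree $m>2$, such that $\nabla V-\nabla U=\mathrm{o}(|q|^{m-1})$. Moreover $|\nabla^2V|=\mathrm{o}(V^2)$.
\end{assumption}

Let $H_\infty=U(q)+|p|^2/2$, which is of class $C^2$. Let $\mathscr M$ be the set of probability measures on the shell $\mathcal S=\{H_\infty=1\}$ that are invariant under the Hamiltonian flow of $H_\infty$. We project onto $\mathcal S$ by $\pi(q,p)=(H_\infty^{-1/m}q,H_\infty^{-1/2}p)$, and consider continuous observables such that, at infinity,
\begin{equation}\label{eq:f}
f=H_\infty^{\alpha}\,\big(f_\infty\circ\pi+\mathrm{o}(1)\big),\qquad\alpha>1,\quad f_\infty\in C(\mathcal S).
\end{equation}
Every polynomial in $(q,p)$ which is not $\mathrm{O}(H)$ is of this form. We set
\[
M_\pm=\max_{\rho\in\mathscr M}\rho(\pm f_\infty),\qquad\gamma_m=\frac{2m\gamma}{m+2},
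\]
\[
K_\alpha=\int_0^1\sqrt{1-z^{\alpha-1}}\,dz,\qquad c_\alpha=\frac{\alpha}{4^{1/\alpha}}\Big(\frac{K_\alpha}{\alpha-1}\Big)^{1-1/\alpha}.
\]
Quantities like $M_\pm$ are the subject of ergodic optimization~\cite{Jenkinson}.

\subsubsection{Large deviations}

\begin{theorem}\label{th:langevin}
Suppose that Assumption~\ref{as:hom} and~\eqref{eq:f} hold, together with one of the following conditions:
\begin{itemize}
\item[(a)] $\nabla V-\nabla U=\mathrm{o}(|q|^{m/2})$;
\item[(b)] $\rho(f_\infty)$ does not depend on $\rho\in\mathscr M$ (for instance $d=1$, or $f=H^\alpha$).
\end{itemize}
Let $A_t=\int_0^t(f(q_s,p_s)-\mu(f))\,ds$. For any initial point $x$, the average $A_t/t$ satisfies a LDP in $\R$ at speed $t^{1/\alpha}$. Its good rate function is given by $I(0)=0$ and, for $\pm y>0$,
\[
I(y)=c_\alpha\Big(\frac{\gamma_m|y|}{M_\pm}\Big)^{1/\alpha}\ \text{ if }M_\pm>0,\qquad I(y)=+\infty\ \text{ otherwise}.
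\]
Moreover, if $M_+>0$ and the asymptotic variance $v$ is positive, then for $a_t/\sqrt t\to+\infty$ with $a_t=\mathrm{O}(t)$,
\begin{equation}\label{eq:cross}
-\log\Pp_x(A_t\geq a_t)\sim\min_{0\leq y\leq a_t}\Big\{\frac{(a_t-y)^2}{2vt}+I(y)\Big\}.
\end{equation}
\end{theorem}

The two terms of~\eqref{eq:cross} balance when $a_t$ is of order $t^{\alpha/(2\alpha-1)}$. At this scale the minimizer jumps from $0$ to a positive fraction of $a_t$, which is the first order transition described in~\cite{BKLP,Smith}.

Let us give two examples with $\alpha=2$, for which $c_2=\sqrt{2/3}$. In any dimension, for any polynomial potential of degree $m\geq4$ with positive definite leading form and any $y>0$,
\[
\lim_{t\to+\infty}\frac1{\sqrt t}\log\Pp_x\Big(\frac1t\int_0^tH(q_s,p_s)^2\,ds\geq\mu(H^2)+y\Big)=-\sqrt{\frac{4m\gamma\,y}{3(m+2)}}.
\]
Next, let $V$ be the sum of $\sum_iq_i^4/4$ and a polynomial of degree two, as in a lattice $\varphi^4$ model, and let $f=q_1^8$. The energy $e_1=p_1^2/2+q_1^4/4$ is conserved by the limiting flow. Differentiating $q_1^5p_1$ and $e_1q_1p_1$ along this flow gives $\rho(q_1^8)=\frac{80}{21}\rho(e_1^2)$ for $\rho\in\mathscr M$. Hence $M_+=80/21$ and $I(y)=\sqrt{7\gamma y/30}$ for $y>0$, in every dimension. The maximum is attained when one site carries all the energy. For $d\geq2$, microcanonical averaging would predict a strictly larger rate.

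\section{Conclusion and perspectives}\label{sec:concl}

For the diffusions considered here, the question raised in~\cite{FS} about fast growing observables is reduced to a deterministic control problem, which can be solved for anharmonic Langevin dynamics. Some cases are not covered. Condition~\eqref{eq:anom} excludes observables that exceed the threshold only by a logarithmic factor. When $M_+\leq0$, Theorem~\ref{th:langevin} shows that the upper tail decays faster than at speed $t^{1/\alpha}$, but does not identify its speed. If neither (a) nor (b) holds, the lower order forces may compete with the friction, and we have not evaluated $J_f$. Finally, multiplicative noise and general oscillator networks would require a replacement for the polynomial interpolation used in the proof of Theorem~\ref{th:FW}.

\section{Proofs}\label{sec:proofs}

The constants $c,C>0$ may change from line to line. Since $\eps$ is arbitrary, it suffices to prove each bound for small $\eps$, and with a fixed multiple of $\eps$ in place of $\eps$.

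\subsection{Preliminary estimates}

By Assumption~\ref{as:lyap}, $\exp(\Phi(X_t)+\int_0^t(\Psi(X_s)-C_0)\,ds)$ is a supermartingale, a fact already central in~\cite{Wu,FS}. Thus
\begin{equation}\label{eq:sto}
\E_x\Big[\e^{\int_0^T\Psi(X_s)\,ds}\Big]\leq\e^{\Phi(x)+C_0T}.
\end{equation}
Along a path, the inequality $u\cdot\Sigma^T\nabla\Phi\leq\frac12|u|^2+\frac12|\Sigma^T\nabla\Phi|^2$ gives, for $s\leq t$,
\begin{equation}\label{eq:det}
\Phi(\phi_t)+\int_s^t\big(\Psi(\phi)-C_0\big)\leq\Phi(\phi_s)+\frac12\int_s^t|u|^2.
\end{equation}
Since $\Phi\geq|x|^c$ at infinity, for any $g$ with polynomial growth there is $N$ such that a path of cost $h$ started in a given compact set satisfies
\begin{equation}\label{eq:poly}
\int_0^T|g(\phi_s)|\,ds\leq C(1+h)^N.
\end{equation}

The first lemma provides the frequency at which we discretize time.

\begin{lemma}\label{lem:clock}
Let $\delta,\eta\in(0,1/2]$ and $\kappa=\eta\Psi+\Lambda$ with $\Lambda\geq1$. Then $\log\kappa$ is Lipschitz, with a constant independent of $\eta$ and $\Lambda$. If $\Lambda$ is large enough, then for all $x$, for $|x'-x|\leq1$ and for $|\Sigma z|\leq1$,
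\begin{equation}\label{eq:clock}
|\nabla_{x^j}F(x')|\leq\delta\,\kappa(x)^{n+1-j},\qquad|b(x+\Sigma z)\cdot\nabla\kappa(x)|\leq\delta\,\kappa(x)^2.
\end{equation}
\end{lemma}

\begin{proof}
First, $|\nabla\kappa|\leq C\eta\Psi\leq C\kappa$. Next, for any $\delta'>0$ and $k\geq1$, a continuous function which is $\mathrm{o}(\Psi^k)$ is bounded everywhere by $\delta'\kappa^k$ once $\Lambda$ is large. As $\kappa(x')\leq C\kappa(x)$, this gives the first bound, as well as $|b\cdot\nabla\kappa|\leq\delta'\kappa^2$. The shift by $\Sigma z$ only changes $x^n$, so $|b(x+\Sigma z)-b(x)|\leq1+C\delta'\kappa(x)$. The second bound follows.
\end{proof}

The second lemma shows that the duration of a path can be made negligible with respect to its cost.

\begin{lemma}\label{lem:prune}
For any $\eta>0$ there are $C>0$ and a compact set $\K'$ with the following property. If $\phi$ is a path on $[0,T]$ from $0$ with cost $h$, there is a path $\phi'$ on some $[0,T']$ with the same endpoints such that, for all continuous $g$,
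\[
T'\leq\eta h+C,\qquad S_{T'}(\phi')\leq S_T(\phi)+\eta h+C,\qquad\Big|\int_0^Tg(\phi)-\int_0^{T'}g(\phi')\Big|\leq C(1+h)\max_{\K'}|g|.
\]
\end{lemma}

\begin{proof}
Let $\K=\{\Psi\leq\Lambda\}$ with $\Lambda\geq\max(C_0,\Psi(0))$. By~\eqref{eq:det}, for $\Lambda$ large the time spent outside $\K$ is at most $\eta h/2+C$. Fix $\Lambda'>\max_\K\Phi$. Among the excursions of $\phi$ outside $\K$, keep those on which $\Phi$ exceeds $\Lambda'$. By~\eqref{eq:det} each has action at least $\Lambda'-\max_\K\Phi$, so there are at most $h/(\Lambda'-\max_\K\Phi)$ of them.

Replace each remaining portion of $\phi$ by a connection. The endpoints of these connections lie in $\K$, except possibly $\phi_T$, which then lies in $\{\Phi\leq\Lambda'\}$. All connections but the last thus have a cost bounded independently of $\Lambda'$, and their total cost is at most $\eta h/2+C$ for $\Lambda'$ large. The removed and added portions stay in a fixed compact set, and their total duration is at most $C(1+h)$.
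\end{proof}

\subsection{Proof of Theorem~\ref{th:FW}}

In this subsection, unless indicated by a subscript, constants do not depend on the parameters $\delta,\eta,\Lambda$ of Lemma~\ref{lem:clock}. These parameters are chosen in this order. The statement on sets follows from (i), by Markov's inequality, and from (ii).

\subsubsection{Upper bound}

\paragraph{Step 1: A random grid.}
Let $r'$ be a small multiple of $r$, depending only on $n,d,\sigma$. Set $t_0=0$. Given $t_k$, write $\hat B_s=B_{t_k+s}-B_{t_k}$ and define
\[
\bar\Delta_k=\frac1{\kappa(X_{t_k})},\qquad\Delta_k=\bar\Delta_k\wedge\inf\{s\geq0\,|\,|\hat B_s|=r'\},\qquad t_{k+1}=t_k+\Delta_k .
\]
The $t_k$ are stopping times, and $t_k\to+\infty$ by continuity of $X$ and $B$. We call step $k$ \emph{full} if $\Delta_k=\bar\Delta_k$.

For $s\leq\Delta_k$, the process $Y_s=X_{t_k+s}-\Sigma\hat B_s$ solves $\dot Y=b(Y+\Sigma\hat B)$. By~\eqref{eq:clock}, the derivative of $1/\kappa(Y_s)$ is bounded by $1/2$, so that $1/\kappa(Y_s)\in[\bar\Delta_k/2,3\bar\Delta_k/2]$. Since $\log\kappa$ is Lipschitz,
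\begin{equation}\label{eq:comp}
c\leq\bar\Delta_k\,\kappa(X_t)\leq C,\qquad t\in[t_k,t_{k+1}].
\end{equation}

\paragraph{Step 2: Interpolation.}
For $\Delta>0$, let $\Pi_\Delta$ be the $\R^d$-valued polynomial of degree less than $n$ such that $\int_0^\Delta P\,\Pi_\Delta\,ds=\int_0^\Delta P\,d\hat B$ for all real polynomials $P$ of degree less than $n$. The last integral is defined pathwise by integration by parts. With $\hat B^*_\Delta=\max_{s\leq\Delta}|\hat B_s|$, scaling gives $|\Pi_\Delta|\leq C\hat B^*_\Delta/\Delta$ on $[0,\Delta]$. For $s\leq\Delta=\Delta_k$, set
\[
\xi^j_s=\sigma\int_0^s\frac{(s-s')^{n-j}}{(n-j)!}\big(d\hat B_{s'}-\Pi_\Delta(s')\,ds'\big),\qquad\phi^X_{t_k+s}=X_{t_k+s}-\xi_s .
\]
Then $\xi_0=\xi_\Delta=0$ and $|\xi^j_s|\leq C\hat B^*_\Delta\Delta^{n-j}$. In particular $|\xi_s|\leq r$. The function $\phi^X$ is a path, whose control on this step is $\Pi_\Delta+\sigma^{-1}(F(X)-F(\phi^X))$. By~\eqref{eq:clock} and~\eqref{eq:comp},
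\[
|F(X)-F(\phi^X)|\leq C\delta\sum_j\Delta^{-(n+1-j)}|\xi^j|\leq C\delta\,\hat B^*_\Delta/\Delta .
\]
The action $s_k$ of $\phi^X$ on step $k$ therefore satisfies
\[
s_k\leq\tfrac12N_{\Delta_k}^2,\qquad N_\Delta:=\|\Pi_\Delta\|_{L^2(0,\Delta)}+C_1\delta\,\frac{\hat B^*_\Delta}{\sqrt\Delta}.
\]

\paragraph{Step 3: Exponential moments for one step.}
The quantity $N^*=\sup_{1/2\leq\Delta\leq1}N_\Delta$ is a continuous seminorm of $\hat B$ in $C([0,1])$. If $\hat B$ is replaced by a function $\psi\in H^1$ with $\psi_0=0$, then $\Pi_\Delta$ is an orthogonal projection of $\dot\psi$, so $N^*\leq(1+C_1\delta)\|\dot\psi\|_{L^2}$. Fix $\delta$ with $(1-\eps/2)(1+C_1\delta)^2<1$. By~(T1) in Appendix~\ref{sec:tools},
\[
C_2:=\E\exp\big((1-\eps/2)(N^*)^2/2\big)<+\infty .
\]
Condition on the past $\mathcal F_{t_k}$. For each $i\geq0$, the supremum of $N_\Delta$ over $\Delta\in[2^{-i-1}\bar\Delta_k,2^{-i}\bar\Delta_k]$ has the law of $N^*$, by Brownian scaling. The probability that $|\hat B|$ reaches $r'$ by time $2^{-i}\bar\Delta_k\leq2^{-i}/\Lambda$ is at most $C\exp(-c\,r'^2\,2^i\Lambda)$. H\"older's inequality then gives, for $\Lambda$ large,
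\[
\E\big[\e^{(1-\eps)s_k}\ind_{\text{full}}\,\big|\,\mathcal F_{t_k}\big]\leq C_2,\qquad
\E\big[\e^{(1-\eps)s_k}\ind_{\text{not full}}\,\big|\,\mathcal F_{t_k}\big]\leq CC_2\sum_{i\geq0}\e^{-c\eps r'^22^i\Lambda}\leq\frac12 .
\]

\paragraph{Step 4: Summation.}
By Step 3, the partial products of the variables $\e^{(1-\eps)s_k}(2C_2)^{-\ind_{\text{full}}}$ form a supermartingale. We stop it when the grid first reaches or passes $T$. By~\eqref{eq:comp}, the number of full steps used is at most $1+C\int_0^T\kappa(X_s)\,ds$. Choosing $\eta$ such that $C\eta\log(2C_2)\leq\eps$, we obtain
\[
\E_x\exp\Big((1-\eps)S_T(\phi^X)-\eps\int_0^T\Psi(X_s)\,ds\Big)\leq\e^{C_{\eps,\Lambda}T}.
\]
We combine this with~\eqref{eq:sto} by H\"older's inequality with exponents $1+\eps$ and $(1+\eps)/\eps$. This yields (i) with the factor $(1-\eps)/(1+\eps)\geq1-2\eps$.

\subsubsection{Lower bound}

\paragraph{Step 1: A deterministic grid.}
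Take $\delta=1/2$, set $\kappa_s=\kappa(\phi_s)$, and consider the largest $1$-Lipschitz minorant of $1/\kappa_s$,
\[
\ell(s)=\min_{s'\in[0,T]}\big(1/\kappa_{s'}+|s-s'|\big).
\]
A minimizer $s'$ is a contact point, meaning that $\ell(s')=1/\kappa_{s'}$. On each component of $\{\ell<1/\kappa\}$, the function $\ell$ therefore rises with slope $1$ from a contact point and then falls with slope $-1$ to a contact point. One of these two parts may be absent at the ends of $[0,T]$. The integral of $1/\ell$ on the component equals the variation of $\log\ell$, which is at most that of $\log\kappa_s$. By Lemma~\ref{lem:clock}, $|\frac d{ds}\log\kappa_s|\leq\kappa_s+C|u_s|$. Hence
\[
\int_0^T\frac{ds}{\ell(s)}\leq\int_0^T(2\kappa_s+C|u_s|)\,ds .
\]
Define $t_0=0$ and $t_{k+1}=t_k+\Delta_k$ with $\Delta_k=\ell(t_k)/2$, until the first index $N$ with $t_N\geq T$. Consecutive steps have ratio in $[1/2,3/2]$, and $\kappa_s\leq1/\Delta_k$ on step $k$. Each step but the last contributes at least $1/3$ to $\int1/\ell$. By~\eqref{eq:det} and Young's inequality,
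\begin{equation}\label{eq:N}
N\leq C\eta\big(S_T(\phi)+\Phi(x)\big)+C_{\eta,\Lambda}T .
\end{equation}

\paragraph{Step 2: A Gaussian tube.}
Set $\|\xi\|_\Delta=\max_j|\xi^j|\Delta^{-(n-j+1/2)}$, and let $\xi$ solve~\eqref{eq:SDE} with $F=0$. This process is Gaussian, with a nondegenerate covariance at positive times. By scaling, there are $C_3,c_3>0$ such that, whenever $\|\xi_0\|_\Delta\leq2^n$, with probability at least $c_3$ we have $\|\xi_\Delta\|_\Delta\leq1$ and $\|\xi_s\|_\Delta<C_3$ for all $s\leq\Delta$. If $\xi_0=0$, the Markov property shows that the event
\[
\mathcal G=\big\{\|\xi_s\|_{\Delta_k}<C_3\ \text{ for all }k<N\text{ and }s\in[t_k,t_{k+1}\wedge T]\big\}
\]
has probability at least $c_3^N$. On $\mathcal G$ we have $|\xi_s|\leq C\Lambda^{-1/2}\leq r$ for $\Lambda$ large.

\paragraph{Step 3: Change of measure.}
Under $\Pp_x$, the process $\xi=X-\phi$ solves the same linear equation with $dB_s$ replaced by $dB_s+w_s\,ds$, where
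\[
w_s=\sigma^{-1}\big(F(\phi_s+\xi_s)-F(\phi_s)\big)-u_s .
\]
Until the first time $\zeta$ at which the constraint defining $\mathcal G$ fails,~\eqref{eq:clock} gives $|w_s+u_s|\leq C\Delta_k^{-1/2}$ on step $k$. Thus
\[
\frac12\int_0^{\zeta\wedge T}|w_s|^2\,ds\leq\bar S:=(1+\eps)S_T(\phi)+C_\eps N .
\]
Let $Z$ be the Girsanov density that removes the drift $w$ up to time $\zeta\wedge T$. Then $\E_x[Z^{1+\eps}]\leq\e^{\eps(1+\eps)\bar S}$, so
\[
c_3^N\leq\E_x[Z\ind_{\mathcal G}]\leq\e^{\eps\bar S}\,\Pp_x(\mathcal G)^{\eps/(1+\eps)}.
\]
It follows that $-\log\Pp_x(\mathcal G)\leq(1+\eps)^2S_T(\phi)+C_\eps N$. By~\eqref{eq:N}, taking $\eta$ small proves (ii). \qed

\subsection{One excursion, and proof of Corollary~\ref{cor:mu}}

For $\K=\{\Psi\leq\Lambda\}$, let $\tau_0=0$ and $\tau_{k+1}=\inf\{s\geq\tau_k+1\,|\,X_s\in\K\}$. We write $\tau=\tau_1$ and call the pieces of trajectory between these times \emph{cycles}.

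\begin{lemma}\label{lem:exc}
Let $\eps,r\in(0,1)$, let $\phi^X$ be the path of Theorem~\ref{th:FW} for the parameters $\eps/2$ and $r$, and set $h=\tau+S_\tau(\phi^X)$. For $\Lambda$ large enough, $\sup_{x\in\K}\E_x[\e^{(1-\eps)h}]<+\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sto}, $\Pp_x(\tau>T-1)\leq C_\Lambda\e^{-(\Lambda-C_0)T}$ for $x\in\K$. By H\"older's inequality and Theorem~\ref{th:FW}(i), for any integer $T\geq1$,
\[
\E_x\big[\e^{(1-\eps)h}\ind_{T-1<\tau\leq T}\big]\leq C_\Lambda\exp\Big(CT-\frac{\eps}{2-\eps}(\Lambda-C_0)T\Big),
\]
where $C$ does not depend on $\Lambda$. These bounds are summable for $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Let $x\in\K$. If $X$ visits $A$ before $\tau$, then $\phi^X$ visits $A^r$. Adding a connection from $0$ to $x$ gives $h\geq\inf_{A^r}\mathcal V-C$. By Lemma~\ref{lem:exc} and $\tau\leq h$, the mean time spent in $A$ during a cycle is at most $C\exp(-(1-2\eps)\inf_{A^r}\mathcal V)$. At most $t+1$ cycles begin before time $t$, so ergodicity gives the same bound for $\mu(A)$.

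Conversely, consider a path of cost $h_0$ from $0$ to a point of $A^{-r}$. Apply Lemma~\ref{lem:prune}, and put in front a connection from $x\in\K$ to $0$. For $\eta$ small, Theorem~\ref{th:FW}(ii) gives $\Pp_x(X_{T'+1}\in A)\geq c\,\e^{-(1+2\eps)h_0}$. We integrate over $x\in\K$ with respect to $\mu$, having chosen $\Lambda$ such that $\mu(\K)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We write $a=a_t$. By~\eqref{eq:poly}, $J_{f_r}(y)\to+\infty$ as $y\to+\infty$. Both quantities $R$ in (i) therefore tend to infinity, so that additive constants are irrelevant. By~\eqref{eq:anom} they are $\mathrm{O}(a^\beta)$.

\subsubsection{Upper bound on the probability}

As in~\cite{BBLZ,Ferre} we cut the trajectory into cycles, and as for independent variables~\cite{Nagaev,BKLP} we separate the large terms from the small ones. Our cycles are not independent, which is handled by correctors. No regular variation is available, and we use the subadditivity of the cost in its place.

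\paragraph{Step 1: Large cycles.}
Take $\eps$ small with $1/\eps$ an integer, and take $\K$ as in Lemma~\ref{lem:exc}, containing the initial point. Set
\[
Y=A_\tau,\qquad Y^*=\max_{s\leq\tau}A_s,\qquad Z=\tau+\int_0^\tau|f(X_s)|\,ds,\qquad L=a^{(1-\beta)/2}.
\]
Let $J^\circ$ be defined as $J_{f_r}$, with the additional constraint $\phi_T=0$, and set
\[
G(y)=(1-2\eps)J_{f_r}\big((1-\eps)y\big),\qquad G^\circ(y)=(1-2\eps)J^\circ\big((1-\eps)y\big).
\]
These functions are nondecreasing and $G(0)=0$. Concatenation of paths gives
\begin{equation}\label{eq:subadd}
G(y+y')\leq G^\circ(y)+G(y'),\qquad y,y'\geq0.
\end{equation}
Since $f_r(\phi^X_s)\geq f(X_s)$, adding connections to $\phi^X$ shows that, for large $t$ and any starting point in $\K$,
\[
G^\circ(Y)\leq(1-2\eps)h+C\ \text{ if }Y>L,\qquad G(Y^*)\leq(1-2\eps)h+C\ \text{ if }Y^*>L.
\]
Moreover $Z\leq C(1+h)^N$ by~\eqref{eq:poly}, and $L$ is at least a positive power of $t$. By Lemma~\ref{lem:exc}, all moments of $Z$ are bounded on $\K$ and
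\begin{equation}\label{eq:rare}
\sup_{x\in\K}\E_x\Big[\big(Z^2+\e^{(1-2\eps)h}\big)\ind_{Z>L}\Big]=\mathrm{o}(1/t).
\end{equation}

\paragraph{Step 2: Correctors.}
Let $g_1=\int_0^{+\infty}P_sf\,ds$, so that $v=2\mu(fg_1)$, and let $g_2=\int_0^{+\infty}P_s(fg_1-v/2)\,ds$. By~(T2), both functions are $\mathrm{O}(\e^{\eta\Phi})$ for every $\eta>0$. The processes $g_1(X_t)+A_t$ and $g_2(X_t)+\int_0^t(fg_1-v/2)(X_s)\,ds$ are martingales. They can be stopped at $\tau$, because $\tau$ has an exponential moment and $\sup_t\E_x[\e^{\Phi(X_t)}]<+\infty$. In particular, on $\{s<\tau\}$ we have $g_1(X_s)=\E_x[Y-A_s+g_1(X_\tau)\,|\,\mathcal F_s]$. Inserting this identity in the second martingale, we find
\begin{equation}\label{eq:dynkin}
g_1(x)=\E_x\big[Y+g_1(X_\tau)\big],\qquad g_2(x)=\E_x\Big[\frac{Y^2}2+Yg_1(X_\tau)+g_2(X_\tau)-\frac{v\tau}2\Big].
\end{equation}

Fix $v'>v$. For $\theta\in[0,1/L]$, define
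\[
\lambda=\frac{v'\theta^2}2+\frac1t,\qquad\psi=1+\theta g_1+\theta^2g_2,\qquad w=\e^{\theta Y}\ind_{Y\leq L}+\e^{G^\circ(Y)}\ind_{Y>L}.
\]
For large $t$ we have $\psi\in[1/2,2]$ on $\K$. On $\{Z\leq L\}$ we have $|\theta Y-\lambda\tau|\leq2$, and a Taylor expansion gives
\[
w\,\e^{-\lambda\tau}\psi(X_\tau)=1+\theta\big(Y+g_1(X_\tau)\big)+\theta^2\Big(\frac{Y^2}2+Yg_1(X_\tau)+g_2(X_\tau)\Big)-\lambda\tau+\mathrm{O}\big((\theta^3+\theta\lambda+\lambda^2)Z^3\big).
\]
By~\eqref{eq:rare}, the event $\{Z>L\}$ contributes $\mathrm{o}(1/t)$ to the expectation of the left hand side, and to that of the explicit terms on the right. Using~\eqref{eq:dynkin} and $\tau\geq1$, we obtain for large $t$, uniformly in $\theta$ and $x\in\K$,
\begin{equation}\label{eq:onestep}
\E_x\big[w\,\e^{-\lambda\tau}\psi(X_\tau)\big]=\psi(x)-\Big(\lambda-\frac{v\theta^2}2\Big)\E_x[\tau]+\mathrm{o}(\lambda)\leq\psi(x).
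\end{equation}

\paragraph{Step 3: A maximal inequality.}
Denote by $Y_i,Y_i^*,w_i$ the variables attached to the $i$-th cycle, and set
\[
\mathcal U_k=\e^{-\lambda\tau_k}\prod_{i\leq k}w_i,\qquad\mathcal U_k^*=\mathcal U_k\exp\big(G(Y^*_{k+1})\ind_{Y^*_{k+1}>L}\big).
\]
By~\eqref{eq:onestep}, $\mathcal U_k\psi(X_{\tau_k})$ is a supermartingale. We apply the maximal inequality to it, and treat the indices with $Y^*_{k+1}>L$ by a union bound and~\eqref{eq:rare}. This gives
\begin{equation}\label{eq:max}
\forall\,z\in\R,\qquad\Pp_x\Big(\max_{k\leq t}\mathcal U_k^*\geq\e^z\Big)\leq C\e^{-z}.
\end{equation}
Let $k\leq t$ be the index with $\tau_k\leq t<\tau_{k+1}$, and let
\[
\mathcal Y=\sum_{i\leq k}Y_i\ind_{Y_i>L}+Y^*_{k+1}\ind_{Y^*_{k+1}>L}.
\]
This variable does not depend on $\theta$. On $\{A_t\geq a\}$ we have $\sum_{i\leq k}Y_i\ind_{Y_i\leq L}\geq a-L-\mathcal Y$, so~\eqref{eq:subadd} yields
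\begin{equation}\label{eq:logU}
\log\mathcal U_k^*\geq\theta(a-L-\mathcal Y)+G(\mathcal Y)-\lambda t.
\end{equation}

\paragraph{Step 4: Optimization.}
Split $\{A_t\geq a\}$ into events $\mathcal E_j$, $0\leq j\leq1/\eps$, according to the value $j$ of $\min(\lfloor\mathcal Y/(\eps a)\rfloor,1/\eps)$. On $\mathcal E_j$ we choose
\[
D_j=\big(1-(j+2)\eps\big)_+a,\qquad\theta=\min\Big(\frac{D_j}{v't},\frac1L\Big).
\]
As $L\leq\eps a$, the right hand side of~\eqref{eq:logU} is at least $\theta D_j/2+G(j\eps a)-1$. If $\theta=1/L$, then $D_j\geq\eps a$ and $\theta D_j\geq\eps a^{(1+\beta)/2}$. By~\eqref{eq:max},
\begin{equation}\label{eq:Ej}
-\log\Pp_x(\mathcal E_j)\geq\min\Big(\frac{D_j^2}{2v't}+G(j\eps a),\ \frac\eps2\,a^{(1+\beta)/2}\Big)-C.
\end{equation}
Take $v'=v/(1-2\eps)$. Since $D_j+(1-\eps)j\eps a\geq(1-3\eps)a$, the first term in the minimum is at least $(1-2\eps)R_{f_r}(t,(1-3\eps)a)$. This quantity is $\mathrm{O}(a^\beta)$, so it also bounds the second term from below. Summing over $j$ proves the first inequality in (i).

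\subsubsection{Lower bound on the probability}

Write $R=R_{f_{-r}}(t,(1+\eps)a)$. Choose $D,y\geq0$ with $D+y=(1+\eps)a$, and a path from $0$ of cost $h_0$ along which the integral of $f_{-r}$ is at least $y$, in such a way that $D^2/(2vt)+h_0\leq R+1$. Recall that $R=\mathrm{o}(a)=\mathrm{o}(t)$. We realize $D$ by Gaussian fluctuations first, and $y$ by an instanton at the end of $[0,t]$.

Fix $z>0$ so large that a standard normal variable exceeds $z$ with probability at least $2\e^{-(1+\eps)z^2/2}$. Then fix a compact set $\K\ni x$ with $\mu(\K^c)<\e^{-(1+\eps)z^2/2}$. By~(T2) and~(T3), for $\ell$ large,
\begin{equation}\label{eq:block}
\inf_{x'\in\K}\Pp_{x'}\big(A_\ell\geq z\sqrt{v\ell},\ X_\ell\in\K\big)\geq\e^{-(1+\eps)z^2/2}.
\end{equation}

Apply Lemma~\ref{lem:prune} to the chosen path, and put in front a connection from $x'\in\K$ to $0$. The new path has a duration $T\leq\eta h_0+C=\mathrm{o}(t)$ which does not depend on $x'$. The integral of $f_{-r}$ along it is at least $y-C(1+h_0)\geq y-\eps a$. For $\eta$ small, Theorem~\ref{th:FW}(ii) gives
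\begin{equation}\label{eq:inst}
\inf_{x'\in\K}\Pp_{x'}(A_T\geq y-\eps a)\geq c\,\e^{-(1+2\eps)h_0}.
\end{equation}

Cut $[0,t']$, with $t'=t-T$, into $N=\lfloor D^2/(z^2vt')\rfloor+1$ equal blocks. Their length tends to infinity because $N=\mathrm{o}(t)$, and $z\sqrt{vNt'}\geq D$. By~\eqref{eq:block} and the Markov property,
\[
\Pp_x(A_{t'}\geq D,\ X_{t'}\in\K)\geq c\exp\Big(-(1+\eps)\frac{D^2}{2vt'}\Big).
\]
Together with~\eqref{eq:inst}, this gives $\Pp_x(A_t\geq a)\geq c\,\e^{-(1+2\eps)R}$ for large $t$, and (i) is proved.

\subsubsection{Conclusion of the proof}

Assume~\eqref{eq:reg} and let $\delta>0$. For small $r$ we have $J_{f_{-r}}((1+r)y)\leq(1+\delta)J_{f_r}(y)+C$ for all $y\geq0$, and $(1+r)^2\leq1+\delta$. Hence
\[
R_{f_{-r}}\big(t,(1+r)a'\big)\leq(1+\delta)R_{f_r}(t,a')+C,\qquad a'\geq0.
\]
Take $a'=(1-\eps)a$, with $\eps$ such that $(1+r)(1-\eps)=1+\eps$. The ratio of the two quantities $R$ in (i) is then asymptotically at most $1+\delta$, and $R_f(t,a)$ lies between them. This proves (ii).

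Assume finally that $a/t$ has a positive limit. In~\eqref{eq:Ej} we take $v'=v+1$. The indices with $D_j>0$ are negligible because $D_j^2/t\geq ct$, and the others satisfy $j\eps\geq1-2\eps$. For the lower bound we use~\eqref{eq:inst} with $y=(1+2\eps)a$ and $h_0\leq J_{f_{-r}}(y)+1$, together with $\Pp_x(A_{t'}\geq-\eps a,\ X_{t'}\in\K)\to\mu(\K)$. This gives (i) with $J$ in place of $R$, and (ii) follows as before. \qed

\subsection{Proofs of Section~\ref{sec:appli}}

\subsubsection{Proof of Proposition~\ref{prop:over}}

For $\Phi=1+V/2$, the left hand side in Assumption~\ref{as:lyap} is $-(1/4+\mathrm{o}(1))|\nabla V|^2$. We can therefore take $\Psi=1+|\nabla V|^2/8$. Then $|\nabla\Psi|\leq C\Psi$ and $|F|+|\nabla F|\leq C\Psi^{1/2}$, which gives Assumption~\ref{as:inst}.

For a suitable constant $C'$, the function $\log(f+C')$ is Lipschitz. Hence $f_{-r}\geq\e^{-Cr}f_r-C'$. Follow $\dot\phi=\nabla V(\phi)$ from a fixed point where $V$ is large, until $V=E$. This path has cost at most $C\int|\nabla V(\phi)|^2\leq CE$. The integral of $f_{-r}$ along it is at least $c\int|\nabla V|^2V^\delta\geq cE^{1+\delta}$ for large $E$. After adding a connection, we get~\eqref{eq:anom} with $\beta=1/(1+\delta)$.

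Let now $\phi$ be a path from $0$ with $\int f_r(\phi)\geq y$ and cost $h\leq J_{f_r}(y)+1=\mathrm{o}(y)$. Then $\int f_{-r}(\phi)\geq\e^{-Cr}y-C'h$. For $\theta>1$, the slower path $s\mapsto\phi_{s/\theta}$ multiplies this integral by $\theta$. Its action is
\[
\frac1{2\theta}\int_0^T\big|u-(\theta-1)\sigma^{-1}F(\phi)\big|^2\leq S_T(\phi)+C(\theta-1)\int_0^T\Psi(\phi)\leq S_T(\phi)+C(\theta-1)(1+h),
\]
by~\eqref{eq:det}. Taking for $\theta-1$ a large fixed multiple of $r$ proves~\eqref{eq:reg}. \qed

\subsubsection{Proof of Proposition~\ref{prop:under}}

We use the standard function $\Phi=H/2+\eps\,q\cdot p+C$, see~\cite{Wu,MSH,FS}. The first hypothesis implies $V\geq c|q|^2$, so $\Phi$ is comparable to $H$ for small $\eps$. For such $\eps$,
\[
b\cdot\nabla\Phi+\gamma|\nabla_p\Phi|^2=-\Big(\frac\gamma4-\eps\Big)|p|^2-\eps\,q\cdot\nabla V+\gamma\eps^2|q|^2\leq C-cH,
\]
and $\Delta_p\Phi$ is constant. We take $\Psi=1+cH$. Then $|\nabla\Psi|\leq C\Psi$, $b\cdot\nabla\Psi=\mathrm{O}(\Psi)$, $|\nabla_qF|=\mathrm{o}(\Psi^2)$ and $\nabla_pF$ is constant. \qed

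\subsubsection{Proof of Theorem~\ref{th:langevin}}

Paths now satisfy $\dot q=p$ and $\dot p=-\nabla V-\gamma p+w$, and their action is $\int|w|^2/(4\gamma)$. We set
\[
\varpi=\frac12-\frac1m\in\Big(0,\frac12\Big),\qquad Q(\phi)=\gamma\int_0^TH^{\alpha-1}|p|^2\,ds .
\]
The next lemma uses the known principle that limits of occupation measures of a fast flow are invariant~\cite{AV}. The virial identity then shows that all invariant measures dissipate energy at the same rate $\gamma_m$. This is why no ergodicity is needed.

\begin{lemma}\label{lem:aver}
Let $f$ satisfy~\eqref{eq:f}. For any family of paths from $0$ with cost $\mathrm{O}(h)$, as $h\to+\infty$,
\[
\int_0^Tf(\phi_s)\,ds\leq\frac{M_+}{\gamma_m}\,Q(\phi)+\mathrm{o}(h^\alpha).
\]
Equality holds, up to $\mathrm{o}(h^\alpha)$, under condition (b).
\end{lemma}

\begin{proof}
By~\eqref{eq:det} and Proposition~\ref{prop:under}, $\max H$ and $\int H$ are $\mathrm{O}(h)$. Thus $\int H^\alpha=\mathrm{O}(h^\alpha)$. Since $T=\mathrm{o}(h^\alpha)$, any locally bounded function which is $\mathrm{o}(H^\alpha)$ has integral $\mathrm{o}(h^\alpha)$. The measures on $\mathcal S$ defined by
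\[
\rho_h(\chi)=h^{-\alpha}\int_0^T\big(H_\infty^\alpha\,\chi\circ\pi\big)(\phi_s)\,ds
\]
have bounded mass. Passing to subsequences, we may assume that they converge to a measure $\rho$. Then $h^{-\alpha}\int f(\phi)\to\rho(f_\infty)$ and $h^{-\alpha}Q(\phi)\to\gamma\rho(|p|^2)$.

Let $\mathcal A=p\cdot\nabla_q-\nabla U\cdot\nabla_p$. For $\chi\in C^1(\R^{2d})$, let $\tilde\chi$ be a $C^1$ function equal to $H_\infty^{\alpha-\varpi}\chi\circ\pi$ on $\{H_\infty\geq1\}$. By homogeneity, $\mathcal A\tilde\chi=H_\infty^\alpha(\mathcal A\chi)\circ\pi$ on this set, and $|\nabla_p\tilde\chi|\leq CH^{\alpha-\varpi-1/2}$. Along the path,
\[
\frac d{ds}\tilde\chi(\phi)=\mathcal A\tilde\chi+(\nabla U-\nabla V-\gamma p)\cdot\nabla_p\tilde\chi+w\cdot\nabla_p\tilde\chi .
\]
The integral of the left hand side is $\mathrm{O}(h^{\alpha-\varpi})$. The second term on the right is $\mathrm{o}(H^\alpha)$, since $\nabla U-\nabla V-\gamma p=\mathrm{o}(H^{\varpi+1/2})$. The last term is bounded by $CH^{\alpha-1-\varpi}(|w|^2+H)$, whose integral is $\mathrm{o}(h^\alpha)$ because $1\leq H\leq Ch$. Therefore $\rho(\mathcal A\chi)=0$. As $\mathcal A$ is a $C^1$ vector field, $\rho$ is invariant under its flow.

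Taking $\chi=q\cdot p$ gives $\rho(|p|^2)=m\rho(U)$. With $U=1-|p|^2/2$ on $\mathcal S$, this becomes
\begin{equation}\label{eq:virial}
\gamma\rho(|p|^2)=\gamma_m\,\rho(1).
\end{equation}
Finally $\rho(f_\infty)\leq M_+\rho(1)$, with equality under (b).
\end{proof}

\begin{lemma}\label{lem:J}
Under the assumptions of Theorem~\ref{th:langevin}, if $M_+>0$ then $J_f(y)\sim I(y)$ as $y\to+\infty$.
\end{lemma}

\begin{proof}
For $z\in[0,1]$, set $\zeta_\pm(z)=\frac12(1\pm\sqrt{1-z^{\alpha-1}})$, so that $\zeta_\pm-\zeta_\pm^2=z^{\alpha-1}/4$. An integration by parts in $K_\alpha$ gives
\begin{equation}\label{eq:integrals}
\int_0^1\frac{z^{\alpha-1}\,dz}{\sqrt{1-z^{\alpha-1}}}=\frac{2K_\alpha}{\alpha-1},\qquad\int_0^1\frac{\zeta_+^2+\zeta_-^2}{\sqrt{1-z^{\alpha-1}}}\,dz=\frac{\alpha K_\alpha}{\alpha-1}.
\end{equation}

\emph{Step 1: Lower bound.}
Along a path, $\dot H=p\cdot w-\gamma|p|^2$. For any real $\zeta$,
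\[
\frac{|w|^2}{4\gamma}\geq\zeta\,p\cdot w-\gamma\zeta^2|p|^2=\zeta\dot H+\gamma(\zeta-\zeta^2)|p|^2 .
\]
Let $E$ be the maximum of $H$ along a path from $0$. We take $\zeta=\zeta_+(H/E)$ until this maximum is reached, and $\zeta=\zeta_-(H/E)$ afterwards. Since $0\leq\zeta_\pm\leq1$, integration gives
\[
S_T(\phi)+H(0)\geq K_\alpha E+\frac{Q(\phi)}{4E^{\alpha-1}}\geq c_\alpha\,Q(\phi)^{1/\alpha},
\]
where the last bound is the minimum over $E>0$. If $\int f(\phi)\geq y$ and the cost is at most $I(y)$, then Lemma~\ref{lem:aver} with $h=y^{1/\alpha}$ gives $Q(\phi)\geq(1-\mathrm{o}(1))\gamma_my/M_+$. Hence $J_f(y)\geq(1-\mathrm{o}(1))I(y)$.

\emph{Step 2: Reduction of the upper bound.}
It suffices to construct, as $E\to+\infty$, paths started in a fixed compact set with
\begin{equation}\label{eq:goal}
T=\mathrm{O}(E),\qquad S_T(\phi)\sim\frac{\alpha K_\alpha}{\alpha-1}\,E,\qquad\int_0^Tf(\phi)\sim y_E:=\frac{4K_\alpha M_+}{(\alpha-1)\gamma_m}\,E^\alpha .
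\end{equation}
Indeed $I(y_E)=\alpha K_\alpha E/(\alpha-1)$. We can add a connection from $0$. Lemma~\ref{lem:prune} then reduces the duration to an arbitrarily small multiple of $E$, with an equally small increase of the action, and changes the integral of $f$ by $\mathrm{O}(E)$.

\emph{Step 3: Construction under (b).}
Fix $H_0>\min H$ such that $\Psi\geq C_0+1$ on $\{H\geq H_0\}$, and start from a point with $H=H_0$. Use the feedback $w=2\gamma\zeta_+(H/E)p$ until $H=E-1$, and then $w=2\gamma\zeta_-(H/E)p$ until $H=H_0$. In these two phases,
\[
\dot H=\pm\gamma\sqrt{1-(H/E)^{\alpha-1}}\,|p|^2,\qquad\frac{|w|^2}{4\gamma}=\gamma\zeta_\pm^2|p|^2 .
\]
Taking $H$ as the variable of integration shows that the action up to any time is $\mathrm{O}(E)$. By~\eqref{eq:det}, both phases end within a time $\mathrm{O}(E)$. By~\eqref{eq:integrals}, the total action is as in~\eqref{eq:goal} and $Q(\phi)\sim4K_\alpha E^\alpha/(\alpha-1)$. The equality case of Lemma~\ref{lem:aver} completes~\eqref{eq:goal}.

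\emph{Step 4: Construction under (a).}
The maximum $M_+$ is attained at an extreme point $\rho$ of the compact convex set $\mathscr M$, that is, at an ergodic measure. By Birkhoff's theorem and~\eqref{eq:virial}, there is an orbit $(\bar q,\bar p)$ of the limiting flow on $\mathcal S$ along which the time averages of $f_\infty$ and $|p|^2$ converge to $M_+$ and $\gamma_m/\gamma$. We modulate its energy by the profile
\[
z(s)=\cosh\Big(\frac{(\alpha-1)\gamma_ms}2\Big)^{-2/(\alpha-1)},
\]
which has the shape of the squared Ornstein--Uhlenbeck instanton~\cite{NT,Meerson}. It satisfies $\dot z=\pm\gamma_mz\sqrt{1-z^{\alpha-1}}$, with the upper sign for $s<0$. On the interval $\{Ez\geq1\}$, whose length is $\mathrm{O}(\log E)$, set
\[
q_s=\varrho(s)\,\bar q(\vartheta(s)),\qquad\varrho=(Ez)^{1/m},\qquad\vartheta(s)=\int_{-\infty}^s(Ez)^\varpi .
\]
Since $\dot\vartheta=\varrho^{m/2-1}$ and $\nabla U$ is homogeneous of degree $m-1$,
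\[
p=\dot q=\varrho^{m/2}\bar p+\dot\varrho\,\bar q,\qquad
w=\Big(\gamma+\frac{m+2}2\,\frac{\dot\varrho}\varrho\Big)\varrho^{m/2}\bar p+(\ddot\varrho+\gamma\dot\varrho)\bar q+(\nabla V-\nabla U)(q),
\]
where $\bar q$ and $\bar p$ are evaluated at $\vartheta(s)$. The ratios $\dot\varrho/\varrho$ and $\ddot\varrho/\varrho$ are bounded, so the path starts in a fixed compact set. By $m>2$, condition (a) and~\eqref{eq:f},
\[
w=\sqrt{Ez}\,\big(2\gamma\zeta_\pm(z)\,\bar p+\mathrm{o}(1)\big),\qquad f(q,p)=(Ez)^\alpha\big(f_\infty(\bar q,\bar p)+\mathrm{o}(1)\big).
\]
The error terms are uniformly bounded and tend to $0$ as $Ez\to+\infty$. They are negligible by dominated convergence.

The function $\vartheta$ is $E^\varpi$ times a fixed positive function with positive derivative. By the choice of the orbit, the bounded functions $s\mapsto|\bar p|^2$ and $s\mapsto f_\infty(\bar q,\bar p)$ therefore converge weakly-$*$ in $L^\infty(\R)$ to $\gamma_m/\gamma$ and $M_+$. Consequently
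\[
\frac{S_T(\phi)}E\to\gamma_m\int_\R\zeta_\pm(z)^2z\,ds,\qquad\frac1{E^\alpha}\int f(\phi)\to M_+\int_\R z^\alpha\,ds .
\]
Taking $z$ as the variable on each half-line and using~\eqref{eq:integrals}, we obtain~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:langevin}]
A bounded translation changes $H_\infty$ by a factor $1+\mathrm{o}(1)$ and $\pi$ by $\mathrm{o}(1)$ at infinity. The functions $f-\mu(f)$ and $(f-\mu(f))_{\pm r}$ thus satisfy~\eqref{eq:f} with the same $f_\infty$. If $M_+>0$, Lemma~\ref{lem:J} gives~\eqref{eq:anom} and~\eqref{eq:reg}. Theorem~\ref{th:main} then yields~\eqref{eq:cross} and, for $y>0$,
\begin{equation}\label{eq:tail}
\lim_{t\to+\infty}t^{-1/\alpha}\log\Pp_x(A_t\geq yt)=-I(y).
\end{equation}

If $M_+\leq0$, fix $y,\eps>0$ and set $\tilde f=f+(\eps-M_+)\chi H^\alpha\geq f$. Here $\chi$ is a continuous cutoff with values in $[0,1]$, equal to $1$ at infinity, and vanishing on a ball so large that $\mu(\tilde f)\leq\mu(f)+y/2$. The function $\tilde f$ satisfies the assumptions of the theorem with $M_+=\eps$. Applying~\eqref{eq:tail} to $\tilde f$ at $y/2$ and letting $\eps\to0$ proves~\eqref{eq:tail} for $f$, with $I(y)=+\infty$.

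The lower tail is obtained by considering $-f$. Finally, $A_t/t\to0$ in probability, and on each open half-line $I$ is either infinite, or continuous and strictly monotone. The tail asymptotics therefore imply the LDP.
\end{proof}

\appendix

\section{Tools}\label{sec:tools}

\paragraph{(T1) Gaussian concentration~\cite{Borell,Ledoux}.}
Let $N$ be a continuous seminorm on the space of continuous functions $[0,1]\to\R^d$ vanishing at $0$. Assume that $N(\psi)\leq\theta\|\dot\psi\|_{L^2}$ for $\psi\in H^1$. Then $\E N(B)<+\infty$ and $\Pp(N(B)>\E N(B)+y)\leq\e^{-y^2/(2\theta^2)}$ for $y>0$.

\paragraph{(T2) Exponential ergodicity~\cite{MSH,RB}.}
Consider a diffusion with smooth coefficients which satisfies the parabolic H\"ormander condition and is controllable between any two points in any positive time. Assume that $\Lc W\leq C-cW$ for a $C^2$ function $W\geq1$ tending to infinity. Then the diffusion does not explode and has a unique invariant probability measure $\mu$. Moreover $\mu(W)<+\infty$, and $|P_t\chi-\mu(\chi)|\leq C\e^{-ct}W$ whenever $|\chi|\leq W$.

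For~\eqref{eq:SDE}, the H\"ormander condition follows by taking successive brackets of the fields $\partial_{x^n}$ with $b$, and controllability follows from Hermite interpolation. By Assumption~\ref{as:lyap}, $\Lc\e^{\eta\Phi}\leq\eta(C_0-\Psi)\e^{\eta\Phi}$ for every $\eta\in(0,1]$. The result thus applies with $W=\e^{\eta\Phi}$.

\paragraph{(T3) Central limit theorem~\cite{Bhatta}.}
For a stationary ergodic Markov process and $f=-\Lc g$, with $g$ in the domain of the generator on $L^2(\mu)$, the variable $A_t/\sqrt t$ converges in law to a centered Gaussian variable of variance $2\mu(fg)$.

By~(T2) this applies to any centered $f$ with polynomial growth, with $g=\int_0^{+\infty}P_sf\,ds$. The convergence also holds under $\Pp_x$, uniformly for $x$ in a compact set. Indeed, an initial time interval of fixed length $s$ can be discarded, and the law of $X_s$ converges to $\mu$ in total variation uniformly on compact sets.

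\end{document}
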